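\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{The most compact acceptable anisotropic star lies in the linear regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest compactness compatible with the standard acceptability conditions for a static anisotropic star, with no metric ansatz and no equation of state (EOS). If $\rho>0$, $p_r\ge0$, $\rho\ge p_r+2p_t$ and $p_t$ does not increase outwards, then $2m/r\le u_*$ everywhere. The constant $u_*$ is fixed by a parameter-free pair of differential equations, and we prove that $0.805<u_*<0.812$. The best earlier bound known to us for this class is $8/9$. Up to scale, exactly one star attains $u_*$. It is regular, has constant tangential pressure and obeys the linear EOS $p_r=\rho-\rho_R$. It is a limit of linear-EOS stars which satisfy the acceptability conditions strictly, so the bound cannot be lowered. The linear Vaidya-Tikekar model is shown to stay below $18/23$. We also prove the sharp bound when the density, instead of $p_t$, is monotonic.
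\end{abstract}

\begin{keyword}
Einstein field equations \sep Anisotropic star \sep Linear equation of state \sep Buchdahl bound.
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:1}

How much mass a static star can hold within a given radius is one of the oldest questions in relativistic astrophysics. In 1959 Buchdahl \cite{Buchdahl} proved that $2M/R\le8/9$ for a perfect fluid whose density does not increase outwards. Anisotropic stress can remove this limit \cite{Bowers}, and the answer then depends on what is required of the matter.

Anisotropic interiors are commonly built by prescribing a metric potential and an EOS. Sharma, Das, Govender and Pandya \cite{SDGP}, following Sharma and Maharaj \cite{SM}, combined a linear EOS $p_r=\alpha(\rho-\rho_R)$ with the Vaidya-Tikekar (VT) ansatz \cite{VT}. They studied how the compactness varies with the curvature parameter $K$. For one choice of parameters they checked graphically the usual requirements \cite{Delgaty,Abreu,Ivanov17}:
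\begin{enumerate}
\item[(i)] $\rho$, $p_r$ and $p_t$ are positive inside the star;
\item[(ii)] $\rho$, $p_r$ and $p_t$ do not increase outwards;
\item[(iii)] $0\le dp_r/d\rho\le1$;
\item[(iv)] $\rho-p_r-2p_t\ge0$;
\item[(v)] $0\le dp_r/d\rho-dp_t/d\rho\le1$.
\end{enumerate}
We call such a star \emph{acceptable}. It is \emph{strictly acceptable} if the inequalities in (ii)--(v) are strict for $r>0$. Limits on compactness have been found within particular families \cite{Karmakar,SharmaBuch,Deshpande}, but they depend on the chosen geometry.

Several general bounds apply to acceptable stars. Developing the work of Guven and \'O Murchadha \cite{Guven}, Ivanov \cite{Ivanov02} obtained $2M/R\le0.957$ from (iv) and a non-increasing density. Andr\'easson \cite{Andreasson} proved that $2m/r\le1-(1+2\Omega)^{-2}$ whenever $\rho,p_r\ge0$ and $p_r+2p_t\le\Omega\rho$. Under (iv) this gives $8/9$. Karageorgis and Stalker \cite{KS} gave a shorter proof and further sharp bounds. The value $8/9$ is approached by thin shells, which violate (ii). Among examples, Bondi \cite{Bondi92} studied uniform spheres with constant $(p_r+2p_t)/\rho$ and found a surface redshift of $1.352$ when this ratio is one (we follow the account in \cite{Ivanov02}). That model violates (ii) and (iii). Ivanov \cite{Ivanov02} left open the effect of sound-speed conditions on the anisotropic bound, which Lindblom \cite{Lindblom} had examined for perfect fluids.

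We find here the exact maximum of $2M/R$ over all acceptable stars. To our knowledge it has not been determined before. We work in the plane of $2m/r$ and $r^2p_r$, a method due to Bondi \cite{Bondi64} and made rigorous in \cite{KS}. Monotonicity of $p_t$ is not a pointwise restriction on the direction of a curve in that plane. The new step, Lemma~\ref{lem:mass}, turns it into one.

Section \ref{sec:2} constructs the limiting model, and section \ref{sec:3} matches it to the exterior and encloses its compactness. Section \ref{sec:4} proves the bounds. Section \ref{sec:5} shows that the main bound is sharp among strictly acceptable stars. Section \ref{sec:6} treats the VT and bag models, and section \ref{sec:7} states what remains open.

\section{A limiting model in the linear regime}
\label{sec:2}

We use units with $8\pi G=c=1$ and write
\begin{equation}
ds^2=-e^{\nu}dt^2+\frac{dr^2}{1-2m/r}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad m=\frac12\int_0^r\rho\,\bar r^2d\bar r .
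\end{equation}
By a \emph{star} we mean a solution with $\rho,p_r,p_t$ continuous on $[0,R]$ and $p_r\in C^1(0,R]$, such that $\rho>0$, $p_r\ge0$, $2m/r<1$ and $p_r(R)=0$. Put
\begin{equation}
x=\frac{2m}{r},\quad y=r^2p_r,\quad q=r^2p_t,\quad d=r^2\rho,\quad h=\frac{x+y}{2(1-x)} .
\end{equation}
With a dot for $r\,d/dr$, the field equations are $\dot\nu=2h$ and
\begin{equation}
\dot x=d-x,\qquad \dot y=2q-(d+y)h. \label{field}
\end{equation}
The second equation implies $p_r(0)=p_t(0)$.

The \emph{limiting model} is defined by
\begin{equation}
p_r=\rho-\rho_R,\qquad p_t=\tfrac12\rho_R , \label{model}
\end{equation}
where $\rho_R>0$ is a constant. Set $z=\rho_Rr^2/2$, and let $X(z),Y(z),H(z)$ denote $x,y,h$ for this model. Then
\begin{equation}
2zX'=2z+Y-X,\qquad 2zY'=2z-2(z+Y)H,\qquad H=\frac{X+Y}{2(1-X)} . \label{XY}
\end{equation}

At the centre we use Theorem 1 of Rendall and Schmidt \cite{RS}. Suppose $G$ and $g$ are smooth and the eigenvalues of the matrix $N$ have positive real parts. Then $zU'+NU=zG(z,U)+g(z)$ has a unique bounded solution near $z=0$, and it is smooth. If the data depend smoothly on a parameter and the eigenvalues are distinct, so does the solution.

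For $U=(X/z,Y/z)$ the system (\ref{XY}) has this form, with eigenvalues $3/2$ and $1$; see (\ref{family}) with $\gamma=0$. Its regular solution begins
\begin{equation}
X=z-\frac{z^2}{5}+\frac{z^3}{105}+\cdots,\qquad Y=z-z^2+\frac{z^3}{15}+\cdots . \label{series}
\end{equation}

\begin{lemma}\label{lem:ref}
Let $\kappa=34/35$. The function $Y$ has a first positive zero $z_*\in(1,1/\kappa]$. On $(0,z_*]$,
\begin{gather}
z-\frac{z^2}{5}\le X\le z-\frac{\kappa z^2}{5},\qquad z-z^2\le Y\le z-\kappa z^2, \label{encl}\\
X-Y<H(X+Y)<2z,\qquad X'>0,\qquad (Y/z)'<0. \label{signs}
\end{gather}
In particular $0\le Y\le X\le z$ and $X\le14/17$.
\end{lemma}

\begin{proof}
Write $X=z-z^2/5+v$ and $Y=z-z^2+w$. Then $2zv'+v=w$ and
\begin{equation}
2(1-X)w'=\tfrac25z^2(1-z)-(2+3z)v-\left(4-\tfrac{11}5z\right)w-\frac{w(v+w)}{z}. \label{weq}
\end{equation}
We follow the solution while $Y\ge0$ and claim that
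\[
\max\{0,w_-\}<w<z^2/35,\qquad w_-=z^4(1-z)/10 .
\]
This holds near $z=0$ by (\ref{series}). Up to a first failure, the formula $v=\frac12z^{-1/2}\int_0^zt^{-1/2}w\,dt$ gives $0\le v\le z^2/175$.

If $w=z^2/35$ at the first failure, (\ref{weq}) gives
\[
\frac{70(1-X)}{z}\left(\frac{2z}{35}-w'\right)\ge4(1-X)-10z+\tfrac{59}5z^2\ge4-14z+\tfrac{25}2z^2>0 .
\]
This is impossible when $w$ meets $z^2/35$ from below.

Suppose instead that $w=w_-$ at some $z\le1$. Using $(v+w)/z\le z/5$ and $2vz(5z-4)\le2/175$, we get
\begin{align*}
\frac{20(1-X)}{z^2}(w'-w_-')&\ge4(1-z)-\frac{10(2+3z)}{175}-z^2(1-z)(4-2z)\\
&\quad-2z(4-5z)\left(1-z+\frac{z^2}5\right)-\frac2{175}\\
&=\frac{678-2130z+2450z^2-980z^3}{175}.
\end{align*}
The cubic decreases, since its derivative has negative discriminant, and it equals $18$ at $z=1$. Thus $w'>w_-'$, which is again impossible. For $z>1$ we have $w=Y+z^2-z>0$ directly.

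The claim follows, and with it (\ref{encl}). Hence $z\le1/\kappa$ and $X\le14/17$ while $Y\ge0$, so the solution continues until $Y$ vanishes. Since $Y>0$ on $(0,1]$, we have $z_*>1$.

We turn to (\ref{signs}). By (\ref{encl}), $X-Y\le z^2$ and
\[
(X+Y)^2\ge z^2\left(2-\tfrac65z\right)^2>2z^2\left(1-z+\tfrac15z^2\right)\ge2(X-Y)(1-X),
\]
which is the first inequality. With $\zeta=\kappa z\le1$,
\[
\frac{(X+Y)^2}{4z}+X\le\frac{\zeta}{\kappa}\left(2-\tfrac75\zeta+\tfrac9{25}\zeta^2\right)\le\frac{24}{25\kappa}<1,
\]
because the cubic in $\zeta$ increases. This is the second inequality. The sign of $X'$ follows from (\ref{XY}). Finally,
\[
H\ge \frac{z(1-3z/5)}{1-z+z^2/5}>z,\qquad z-Y\le z^2,
\]
so $z^2(Y/z)'=z-Y-(z+Y)H<0$.
\end{proof}

\section{Junction conditions}
\label{sec:3}

The radial pressure of the limiting model is $p_r=\rho_RY/2z$, which vanishes at $z_*$. Matching to the Schwarzschild exterior there gives
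\begin{equation}
\frac{2M}{R}=u_*:=X(z_*),\qquad R^2=\frac{2z_*}{\rho_R},\qquad e^{\nu}=(1-u_*)\exp\left(-\int_z^{z_*}\frac{H(t)}{t}dt\right). \label{junction}
\end{equation}
Lemma~\ref{lem:ref} shows that $4/5<u_*\le14/17$. The next estimate is needed only for numerical values.

\begin{lemma}\label{lem:num}
$0.805<u_*<0.812$.
\end{lemma}

\begin{proof}
On $[0,1]$ take
\[
v_0=10^{-4}(95z^3-40z^4-17z^6),\qquad w_0=10^{-4}(665z^3-360z^4-221z^6).
\]
The errors $v_1=v-v_0$ and $w_1=w-w_0$ satisfy $2zv_1'+v_1=w_1$. By (\ref{weq}),
\begin{equation}
2(1-X)w_1'+(2+3z)v_1+\left(4-\tfrac{11}5z\right)w_1=-10^{-4}z^2\ell+2vw_0'-\frac{w(v+w)}z, \label{err}
\end{equation}
where $\ell=-10-20z+980z^2-2556z^3+1734z^4-95.2z^5$.

At $z=0,0.1,\dots,1$ the values of $\ell$, to the nearest integer, are
\[
-10,\ -5,\ 7,\ 17,\ 19,\ 11,\ -4,\ -20,\ -28,\ -16,\ 33 .
\]
Since $|\ell''|\le7500$, linear interpolation errs by less than $9.4$, and so $|\ell|\le43$. We also have $|w_0'|\le0.08$, $0\le v\le z^2/175$ and $0\le w\le z^2/35$. The right side of (\ref{err}) is therefore at most $0.0062z^2$ in modulus.

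Let $\epsilon=0.0028$. Near zero, $|w_1|<\epsilon z^3$. At a first point of equality we would have $|v_1|\le\epsilon z^3/7$ and $|w_1|'\ge3\epsilon z^2$. Then (\ref{err}) would give
\[
0.0062\ge\epsilon\left[6(1-X)+z\left(4-\frac{11z}5-\frac{2+3z}7\right)\right]\ge2.25\,\epsilon=0.0063,
\]
a contradiction. Hence $|X(1)-0.8038|\le0.0004$ and $|Y(1)-0.0084|\le0.0028$.

On $[1,z_*]$, (\ref{encl}) gives $2\le H<12/5$. Using also $H(X+Y)<2z$, we find
\[
\frac85\le\frac{2z+4Y}{2z+Y-4/5}\le-\frac{dY}{dX}=H-\frac{2z-H(X+Y)}{2z+Y-X}<\frac{12}5 .
\]
Thus $X(1)+\frac5{12}Y(1)\le u_*\le X(1)+\frac58Y(1)$, which proves the lemma.
\end{proof}

\section{Bounds on the compactness}
\label{sec:4}

\subsection{Non-increasing tangential pressure}

\begin{theorem}\label{thm:main}
Let a star satisfy $\rho\ge p_r+2p_t$, with $p_t$ non-increasing. Then
\[
\frac{2m(r)}{r}\le u_*\qquad(0<r\le R).
\]
Equality holds only at the surface of the limiting model (\ref{model}).
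\end{theorem}

No EOS, sound-speed condition or monotonicity of $\rho$ is assumed. We first show that the tangential pressure at a radius forces a minimum mass inside that radius.

\begin{lemma}\label{lem:mass}
Under the hypotheses of Theorem~\ref{thm:main}, $x\ge X(\min\{q,z_*\})$ wherever $q>0$.
\end{lemma}

\begin{proof}
Fix $r_1$ with $q(r_1)>0$, and choose $p_0>0$ with $p_0r_1^2<\min\{q(r_1),z_*\}$. Put $z=p_0r^2$ on $(0,r_1]$, and evaluate $X,Y,H$ at this $z$. The hypotheses give
\[
g:=q-z>0,\qquad \varepsilon:=d-y-2q\ge0 .
\]
Define
\[
\xi=\frac{3\sqrt z}{4-3\sqrt z},\qquad\eta=2H+\xi,\qquad\delta=x-X,\qquad\Phi=y-Y+\eta\delta .
\]
The function $\xi$ is positive and finite, because $z_*<16/9$, and it obeys $\dot\xi=\xi+\xi^2$. We shall show that $\delta>0$ and $\Phi>0$ on $(0,r_1]$. Letting $p_0r_1^2$ increase to $\min\{q(r_1),z_*\}$ then proves the lemma.

Both functions are positive near the centre, since $\rho(0)/3\ge p_r(0)=p_t(0)>p_0$. Suppose there is a first radius at which one of them vanishes. Its derivative there cannot be positive.

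If $\delta=0$ there, then $y-Y=\Phi\ge0$ and $\dot\delta=y-Y+2g+\varepsilon>0$. This is a contradiction.

It remains to exclude $\Phi=0$ with $\delta>0$. In that case $y=Y-\eta\delta$, so
\begin{equation}
h-H=\frac{(1-\xi)\delta}{2(1-x)} . \label{hH}
\end{equation}
Subtracting (\ref{XY}) from (\ref{field}) gives
\begin{align}
\dot\Phi&=\Lambda\delta+2g(1+\eta-h)+\varepsilon(\eta-h), \label{Phidot}\\
\Lambda&=\dot\eta-\eta-\eta^2+2\eta H-(1-\xi)E,\qquad E=\frac{z+y}{1-x}. \nonumber
\end{align}
From (\ref{XY}),
\[
2(1-X)(\dot H-H)=2z+2(1+H)(z-X)\ge2z .
\]
Together with $\dot\xi=\xi+\xi^2$, this yields
\begin{equation}
(1-X)\Lambda\ge2z-\xi(X+Y)-(1-\xi)(1-X)E . \label{Lam}
\end{equation}
We now check in two cases that $\Lambda\ge0$ and $h\le\eta$.

\emph{Case $\xi\ge1$.} By (\ref{hH}), $h\le H<\eta$. Since $y\ge0$ and $x>X$, we have $(1-X)E\ge z$. Then (\ref{Lam}) gives
\[
(1-X)\Lambda\ge z-\xi Y+\xi(z-X).
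\]
By (\ref{encl}), $\xi Y\le z$ provided $\frac34\sqrt z\,(2-\kappa z)\le1$. The maximum of the last expression is $\sqrt{2/(3\kappa)}<1$. Hence $\Lambda\ge0$.

\emph{Case $\xi<1$.} Here $z<4/9$, so $z\le\frac34\sqrt z\le\xi$. It follows that
\[
E_0:=\frac{z+Y}{1-X}=2H+\frac{z-X}{1-X}\le2H+z\le\eta .
\]
Therefore $E=(z+Y-\eta\delta)/(1-X-\delta)\le E_0$, and (\ref{Lam}) gives
\[
(1-X)\Lambda\ge z-Y+\xi(z-X)\ge0 .
\]
Next, $y\ge0$ and $Y\le X$ give $\eta\delta\le Y\le H(1-X)$. Thus $\delta/(1-x)\le H/(\eta-H)\le H/\xi$. Also
\[
H\le\frac z{1-z}\le\frac{z}{(1-\frac34\sqrt z)^2}\le2\xi^2 .
\]
By (\ref{hH}), $h-H\le H/(2\xi)\le\xi$, so $h\le\eta$.

In both cases (\ref{Phidot}) gives $\dot\Phi\ge2g>0$, a contradiction.
\end{proof}

The following elementary observation will be used twice.

\begin{lemma}\label{lem:barrier}
Let $F\in C^1(0,r_1]$ obey $\dot F=-aF-b$, with $a,b$ continuous and non-negative. If $F\to0$ as $r\to0$ and $F(r_1)\ge0$, then $F\equiv0$ and $b\equiv0$.
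\end{lemma}

\begin{proof}
The function $F$ cannot increase where it is positive, so $F\le0$. The product $F\exp(\int a\,dr/r)$ is non-increasing, so a negative value of $F$ would force $F(r_1)<0$. Thus $F\equiv0$, and then $b\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z:[0,u_*]\to[0,z_*]$ be the inverse of $X$. Put $f(x)=Y(Z(x))$, and now write $H$ for $H(Z(x))$. By (\ref{XY}),
\begin{equation}
2Z-2(Z+f)H-f'(2Z+f-x)=0 . \label{feq}
\end{equation}
By (\ref{signs}), the function
\[
\mu:=H+f'=\frac{2Z-H(x+f)}{2Z+f-x}
\]
satisfies $0<\mu<1$ on $(0,u_*]$.

Suppose that $x$ reaches $u_*$, and let $r_1$ be the first radius at which it does. Lemma~\ref{lem:mass} gives $q\le Z(x)$ for $r<r_1$, and by continuity also at $r_1$. Put $F=y-f(x)$ and $\varepsilon=d-y-2q\ge0$. Then $h=H+F/[2(1-x)]$, and (\ref{field}) and (\ref{feq}) give
\[
\dot F=-\left[H+\mu+\frac{d+y}{2(1-x)}\right]F-\left[2(1-\mu)(Z-q)+\mu\varepsilon\right].
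\]
Both brackets are non-negative. Moreover $F\to0$ at the centre and $F(r_1)=y(r_1)\ge0$. Lemma~\ref{lem:barrier} therefore gives $y=f(x)$, $q=Z(x)$ and $\varepsilon=0$ on $(0,r_1]$.

It follows that $\dot x=2Z+f-x=2ZX'(Z)$, so $\dot q=2q$. Thus $p_t$ is constant and $\rho=p_r+2p_t$, and the star coincides with the limiting model up to $r_1$. At $r_1$ we have $y=0$ and $\dot y=2z_*(1-H)<0$, since $H>2$ there. As $p_r\ge0$, this forces $r_1=R$.
\end{proof}

\subsection{Non-increasing density}

The same argument shows that Bondi's uniform spheres \cite{Bondi92} are extremal when monotonicity is imposed on $\rho$ instead. The models are his, and we supply a proof of their optimality. For $\Omega>0$ put $n=\sqrt{(1+3\Omega)/2}$. Let $\chi_\Omega$ be the least root in $(0,\pi/2)$ of
\begin{equation}
n\coth n\chi=\cot\chi+\tfrac12\tan\chi . \label{chi}
\end{equation}
A root exists because the left side is the larger near $0$ and the smaller near $\pi/2$.

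\begin{theorem}\label{thm:rho}
Let a star satisfy $p_r+2p_t\le\Omega\rho$, with $\rho$ non-increasing. Then $2m/r\le u_\Omega:=\sin^2\chi_\Omega$. Equality holds exactly at the surface of the uniform star with $p_r+2p_t=\Omega\rho$.
\end{theorem}

\begin{proof}
Write $x=\sin^2\chi$, $C=n\coth n\chi$ and $\psi=C-\cot\chi$. In this proof let
\[
f(x)=\psi\sin2\chi-\sin^2\chi,\qquad H=\frac{x+f}{2(1-x)}=\psi\tan\chi .
\]
Then $f>0$ on $(0,u_\Omega)$, and $f$ vanishes at both ends. From $d\psi/d\chi=n^2+1-\psi(C+\cot\chi)$ we find $\mu:=H+f'=n^2-C\psi$. Consequently
\begin{equation}
2x\mu=3\Omega x-f-(x+f)H . \label{mu2}
\end{equation}
This says that $y=f(x)$ solves (\ref{field}) with $d=3x$ and $y+2q=\Omega d$. It is the uniform star in the statement, and it attains $u_\Omega$.

We claim that $\mu<\Omega$, that is, $C\psi>(n^2+1)/3$. Since $C>1/\chi$ and $1/\chi-\cot\chi>\chi/3$, we have $C(1/\chi-\cot\chi)>1/3$. The inequality $C(C-1/\chi)\ge n^2/3$ is equivalent to $\tau(2+\cosh\tau)\ge3\sinh\tau$ with $\tau=2n\chi$. This holds term by term in the Taylor series. Adding the two inequalities proves the claim.

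For a general star, monotonicity of $\rho$ gives $d\le3x$, and $\varepsilon:=\Omega d-y-2q\ge0$. Suppose $x$ first reaches $u_\Omega$ at $r_1$. By (\ref{field}) and (\ref{mu2}), $F=y-f(x)$ obeys
\[
\dot F=-\left[1+H+\frac{d+y}{2(1-x)}\right]F-\left[(3x-d)(\Omega-\mu)+\varepsilon\right].
\]
Lemma~\ref{lem:barrier} gives $y=f(x)$, $d=3x$ and $\varepsilon=0$ on $(0,r_1]$. At $r_1$, (\ref{mu2}) and $\mu<\Omega$ give $H>\Omega$. Hence $y=0$ and $\dot y=3x(\Omega-H)<0$ there, so $r_1=R$.
\end{proof}

For $\Omega=1$, (\ref{chi}) gives $u_1\approx0.819$, in agreement with Bondi's redshift $1.352$. For $\Omega=3$ and $\tan\chi=4$, the two sides of (\ref{chi}) are approximately $2.248$ and exactly $2.25$, so $u_3<16/17$. Every star with non-increasing density which obeys the dominant energy condition therefore has $2m/r<16/17\approx0.941$. The earlier bounds covering this case are $0.974$ \cite{Guven,Ivanov02} and $0.963$ \cite{KS}.

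\section{Physical viability}
\label{sec:5}

The limiting model meets each requirement of section \ref{sec:1}.
\begin{enumerate}
\item \textbf{Regularity and positivity:} At the centre $\rho=3\rho_R/2$ and $p_r=p_t=\rho_R/2$. By Lemma~\ref{lem:ref}, all three are positive for $r<R$.
\item \textbf{Monotonicity:} Since $(Y/z)'<0$, both $p_r$ and $\rho$ decrease, while $p_t$ is constant.
\item \textbf{Causality:} $dp_r/d\rho=1$ and $dp_t/d\rho=0$.
\item \textbf{Energy condition:} $\rho-p_r-2p_t=0$.
\item \textbf{Cracking criterion:} $dp_r/d\rho-dp_t/d\rho=1$.
\end{enumerate}
Several of these hold with equality. We show that strict inequalities do not lower the bound. For small $\gamma\ge0$ take
\begin{equation}
p_r=\frac{\rho-\rho_R}{1+2\gamma},\qquad p_t=\tfrac12(1-\gamma)\rho_R+\gamma p_r . \label{gamma}
\end{equation}
Scale so that $\rho_R=2$, and put $z=r^2$, $A=x/z$ and $P=p_r$. The field equations become
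\begin{equation}
\begin{aligned}
zA'+\tfrac32A-\tfrac12(1+2\gamma)P&=1,\\
zP'+(1-\gamma)P&=1-\gamma-\frac{z[1+(1+\gamma)P](A+P)}{2(1-zA)} .
\end{aligned}\label{family}
\end{equation}
The eigenvalues $3/2$ and $1-\gamma$ are positive and distinct. The regular solution thus depends smoothly on $\gamma$ near $z=0$ by \cite{RS}. Ordinary dependence on parameters extends this to an interval slightly larger than $[0,z_*]$.

For $\gamma=0$ we have $P'<0$ on all of $[0,z_*]$, by (\ref{series}) and (\ref{signs}). Hence for small $\gamma>0$ the function $P$ has a first zero near $z_*$, with $P'<0$ up to it. The compactness of this star tends to $u_*$ as $\gamma\to0$. By (\ref{gamma}), $\rho$, $p_r$ and $p_t$ are positive and strictly decreasing inside it, and
\[
0<\frac{dp_t}{d\rho}=\frac{\gamma}{1+2\gamma}<\frac{dp_r}{d\rho}=\frac1{1+2\gamma}<1,\qquad\rho-p_r-2p_t=\gamma\rho_R>0 .
\]
Combining this with Theorem~\ref{thm:main}, we obtain the following result.

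\begin{theorem}\label{thm:sharp}
The maximum of $2M/R$ over all acceptable stars is $u_*$, and it is attained only by the model (\ref{model}). The supremum over strictly acceptable stars is also $u_*$, even if a linear EOS is required.
\end{theorem}

The largest surface redshift of an acceptable star is therefore $(1-u_*)^{-1/2}-1$, which lies between $1.26$ and $1.31$. For these stars it replaces the limits $3.842$ \cite{Ivanov02} and $2$ \cite{Andreasson}.

\subsection{Mass-radius relationship}

An acceptable star with surface density $\rho_R$ has $\rho_RR^2\le6M/R$, because $\rho\ge\rho_R$. Theorem~\ref{thm:main} then gives
\begin{equation}
R\le\sqrt{\frac{3u_*}{\rho_R}},\qquad M\le\frac12\sqrt{\frac{3u_*^3}{\rho_R}} . \label{MR}
\end{equation}
These two bounds are not sharp, but they are close. They exceed the radius and mass (\ref{junction}) of the limiting model by the factor $\sqrt{3u_*/(2z_*)}$. By (\ref{encl}), $u_*/z_*<141/175$, so this factor is less than $1.1$.

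\section{Vaidya-Tikekar and bag models}
\label{sec:6}

The VT ansatz $1-2m/r=(L^2-r^2)/(L^2-Kr^2)$ with $K<0$ gives
\[
\rho=\frac{1-K}{L^2}(s+2s^2),\qquad s=\frac{1}{1-Kr^2/L^2},\qquad\dot s=-2s(1-s).
\]
Let $p_r=\alpha(\rho-\rho_R)$ with $\alpha>0$, as in \cite{SDGP}. Put $S=s(R)\in(0,1)$ and $u=2M/R$. At the centre, condition (iv) reads $\alpha(1-S)(3+2S)\le1$. At the surface, (\ref{field}) gives $2p_t=\dot p_r+\rho_Ru/[2(1-u)]$. Condition (iv) there implies
\[
\frac{u}{2(1-u)}\le1+\frac{2\alpha(1-S)(1+4S)}{1+2S}\le1+\frac{2(1+4S)}{(1+2S)(3+2S)}<\frac95 .
\]
The last step is the inequality $1-4S+8S^2>0$. Therefore
\[
\frac{2M}{R}<\frac{18}{23}<0.783
\]
for every acceptable member of the linear VT family. No choice of $K$, $L$ and $\alpha$ reaches the compactness of the strictly acceptable stars (\ref{gamma}) with small $\gamma$.

The MIT bag EOS has $\alpha=1/3$ and $\rho_R=4B$. Restoring units in (\ref{MR}), every acceptable bag-model star obeys
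\[
R<17.8\,B_{58}^{-1/2}\ \mathrm{km},\qquad M<4.9\,B_{58}^{-1/2}M_\odot,
\]
where $B_{58}=B/(58\ \mathrm{MeV\,fm^{-3}})$. These limits hold for any interior geometry.

\section{Discussion}
\label{sec:7}

The standard acceptability conditions allow a maximum compactness $M/R=u_*/2$, which lies between $0.402$ and $0.406$. The upper bound uses only positivity, the energy condition (iv) and the monotonicity of $p_t$. The other conditions do not lower it, because the extremal star already satisfies them. The linear EOS of that star is a consequence of extremality. Monotonicity of $p_t$ cannot be dropped: the sharp constant rises to $u_1\approx0.819$ if only $\rho$ is monotonic, and to $8/9$ if neither is.

Two questions remain open. We have not found the sharp bound at a fixed slope $\alpha<1$, where Theorem~\ref{thm:main} applies but equality is not attained. We also make no claim of dynamical stability. Conditions (iii) and (v) concern equilibrium gradients, whereas radial stability depends on how the anisotropy responds to a displacement \cite{Deshpande,Santana}. Requiring stability under a specified response may lower the limit further.

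\end{document}
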